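\documentclass[10pt,fleqn]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Exam}{Example}
\newtheorem*{Rem}{Remark}
\newtheorem*{Open}{Open Question}

\newcommand*{\MSO}{\mathrm{MSO}}
\newcommand*{\MSOU}{\mathrm{MSO{+}U}}
\newcommand*{\WMSOU}{\mathrm{WMSO{+}U}}
\newcommand*{\WMSOUP}{\mathrm{WMSO{+}UP}}
\newcommand*{\sfU}{\mathsf{U}}
\newcommand*{\cost}{\operatorname{cost}}
\newcommand*{\val}{\operatorname{val}}
\newcommand*{\Fin}{\mathrm{Fin}}
\newcommand*{\Unb}{\mathrm{Unb}}
\newcommand*{\Br}{\mathrm{Br}}
\newcommand*{\push}{\mathsf{push}}
\newcommand*{\pop}{\mathsf{pop}}
\newcommand*{\load}{\mathsf{load}}
\newcommand*{\frakA}{\mathfrak{A}}
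\newcommand*{\frakS}{\mathfrak{S}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calC}{\mathcal{C}}
\newcommand*{\calD}{\mathcal{D}}
\newcommand*{\calS}{\mathcal{S}}

\begin{document}
\title{Unboundedness and Path Quantifiers in the Caucal Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weak monadic second-order logic with the unbounding quantifier and with
quantifiers over infinite paths is decidable on every tree generated by a safe recursion scheme.
The proof uses automata with storage whose acceptance conditions require some quantities to be
bounded and others to be unbounded. We show that the ability to compute the accepted
configurations of such automata passes from an arbitrary storage type to its pushdown iteration.
It also follows that an existential fragment of the undecidable logic $\MSOU$ is decidable on
every graph in the Caucal hierarchy.
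\end{abstract}

\section{Introduction}

Monadic second-order logic can say that every request is eventually answered, but not that
there is a bound on the waiting time. To express properties of the latter kind,
Boja\'nczyk~\cite{Bojanczyk04} added a quantifier $\sfU Y\varphi$, which states that
$\varphi$~holds for arbitrarily large finite sets~$Y$. The resulting logic $\MSOU$ is undecidable
already on $\langle\omega,<\rangle$~\cite{BPT16}. Its weak fragment $\WMSOU$, however, has a
decidable satisfiability problem over infinite words~\cite{Bojanczyk11} and infinite
trees~\cite{BT12}. This remains true for the logic $\WMSOUP$, which in addition can quantify over
infinite paths~\cite{Bojanczyk14}. Path quantifiers are what makes the logic useful for
verification, since they range over the executions of a system.

A satisfiability procedure evaluates formulae on regular trees, that is, on finite-state
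systems. Less is known about the trees generated by higher-order recursion schemes.
Parys~\cite{Parys20} proved that they have a decidable theory in the fragment of $\MSOU$ where
all parameters of a subformula $\sfU Y\varphi$ are finite sets, and Badyl and
Parys~\cite{BadylParys24} treated a version of $\WMSOU$ with unbounded tuples of sets.
For safe schemes, Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP20} showed how to decide
acceptance by alternating $B$-automata. The first two results do not allow a boundedness
statement to depend on a quantified infinite path. In the third one an infinite object is
quantified (a run), but one can only ask for its counters to be bounded. None of them covers
$\WMSOUP$, or even the sentence saying that there is a path on which one kind of waiting time is
bounded and another one is not.

In this article we solve the model-checking problem of $\WMSOUP$ for safe schemes of all orders
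or, equivalently, for the ranked trees of the Caucal hierarchy.

\begin{Thm}\label{Thm: main}
Given a safe recursion scheme and a $\WMSOUP$-sentence, one can decide whether the tree generated
by the scheme satisfies the sentence.
\end{Thm}

The sentence may contain arbitrary $\MSO$-subformulae. We also show that, on all graphs of the
Caucal hierarchy, one can decide sentences of the form $\exists\bar X\Phi$, where the sets~$\bar X$
are unrestricted and $\Phi$~is a boolean combination of $\MSO$-formulae and of formulae
$\sfU Y\varphi(\bar X,Y)$ with $\varphi \in \MSO$. Both results follow from a transfer theorem
for arbitrary storage types. Our method does not apply to unsafe schemes.

Several ingredients of the proof are known. We treat higher-order stacks by iterating an operation
on storage types, as in~\cite{Engelfriet91,CHMOS08}, and we remove one level of the iteration with
the summaries of Walukiewicz~\cite{Walukiewicz01}. A related reduction for bounded counters is the
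translation of two-way cost automata in~\cite{BCKPV14}, on which~\cite{BCCP20} is based.
The lexicographic comparison of hierarchical counters is taken from the theory of cost
games~\cite{ColcombetLoeding10}. What is new is the treatment of counters that have to be
\emph{unbounded} at the same time. A summary keeps only finitely many of the computations that
follow the returns from a procedure call, and this may discard almost all witnesses for
unboundedness. We show that either the witnesses can be chosen so that each call needs just two
more returns, or they are spread over the returns of a single call, in which case they can be
stored in a list and redistributed afterwards.

The article is organised as follows. Section~\ref{Sect: logics} introduces the logics and their
types, and Section~\ref{Sect: storage} introduces automata with storage and states the transfer
theorem. In Section~\ref{Sect: counters} we replace unbounding quantifiers by counters.
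Section~\ref{Sect: derivations} contains the main construction, which is used in
Section~\ref{Sect: transfer} to prove the transfer theorem. Finally, we deal with nested
quantifiers in Section~\ref{Sect: paths} and derive Theorem~\ref{Thm: main}.

\section{Logics}\label{Sect: logics}

Let us start by fixing our terminology. For background on $\MSO$, and for the theorems of
McNaughton and Rabin, we refer to~\cite{Thomas97}.

\begin{Def}
(a) A \emph{tree} is a finite or infinite term over a finite ranked alphabet. Its nodes are words
over~$\omega$, the children of a node~$x$ of arity~$k$ are $x0,\dots,x(k-1)$, and $\preceq$~is the
prefix order. We write~$t_x$ for the subtree of~$t$ at~$x$, and $X_x$~for the restriction of a
set~$X$ to~$t_x$.

(b) A \emph{path} is a sequence of nodes each of which is a child of the preceding one.
A \emph{branch} is an infinite path starting at the root. For $x \preceq y$, we denote by $[x,y)$
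the path from~$x$ to~$y$ without its last node.
\end{Def}

\begin{Def}
(a) The formula $\sfU Y\varphi$ holds if, for every $k < \omega$, there is a finite set~$Y$ with
at least~$k$ elements that satisfies~$\varphi$.

(b) The logic $\WMSOUP$ is the closure of~$\MSO$ under boolean operations, the quantifier~$\sfU$,
existential quantification over finite sets, and existential quantification over branches.

(c) A \emph{condition} is a boolean combination of $\MSO$-formulae and of formulae
$\sfU Y\varphi$ with $\varphi \in \MSO$. An \emph{existential condition} is a formula
$\exists\bar X\Phi$ where $\Phi$~is a condition and the variables~$\bar X$ range over arbitrary
sets. Both kinds of formulae may have free variables.
\end{Def}

\begin{Rem}
In~\cite{Bojanczyk14} the logic $\WMSOUP$ is built from atomic formulae instead of
$\MSO$-formulae. We call such formulae \emph{basic.} As usual, we treat nodes as singleton sets.
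Note that, by K\H{o}nig's Lemma, finiteness of a set of nodes is $\MSO$-definable.
\end{Rem}

\begin{Exam}
Let $\gamma_c(\pi,Y)$ say that $Y$~is a segment of~$\pi$ without the label~$c$. The sentence
mentioned in the introduction states that some branch~$\pi$ satisfies
\begin{align*}
  \neg\sfU Y\gamma_a(\pi,Y) \land \sfU Y\gamma_b(\pi,Y)\,.
\end{align*}
This is an existential condition. In $\WMSOUP$ such statements can be nested. For instance, we may
replace the label~$a$ by the property that the above sentence holds in the current subtree.
\end{Exam}

We will analyse formulae by means of their types.

\begin{Def}
Fix $m < \omega$. The \emph{$n$-type} $\theta_n(t,\bar X)$ of a tree~$t$ with a tuple of
sets~$\bar X$ is defined as follows. The $0$-type is the $\MSO$-theory of quantifier rank~$m$, and
\begin{align*}
  \theta_{n+1}(t,\bar X) := \langle\theta_n(t,\bar X),\Fin,\Unb,\Br\rangle\,,
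\end{align*}
where $\Fin$, $\Unb$, and~$\Br$ are the sets of all~$\tau$ such that $\theta_n(t,\bar X,Y) = \tau$
holds, respectively, for some finite set~$Y$, for arbitrarily large finite sets~$Y$, and for some
branch~$Y$. The \emph{short type} of~$t$ is $\theta_1(t)$ without the component~$\Br$.
\end{Def}

For given $m$,~$n$, and length of~$\bar X$, there is a computable finite set of formally possible
$n$-types. For every formula, we can find $m$~and~$n$ such that its truth value can be read off
the $n$-type. Similarly, for large enough~$m$, the truth value of a condition without free
variables can be read off the short type. Conversely, each short type is defined by a condition.

\begin{Lem}\label{Lem: composition}
\textup{(a)} If each component of~$\bar Y$ is a specified component of~$\bar X$ or the empty set,
then $\theta_n(t,\bar Y)$ can be computed from $\theta_n(t,\bar X)$.

\textup{(b)} The type $\theta_n(t,\bar X)$ can be computed from the label of the root, the list of
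those sets in~$\bar X$ that contain the root, and the types $\theta_n(t_i,\bar X_i)$ of the
immediate subtrees. The same holds for short types.
\end{Lem}
\begin{proof}
Both statements are standard for $n = 0$, and (a)~follows by an immediate induction.
For the inductive step in~(b), note that a set~$Y$ is given by one bit for the root and by its
restrictions~$Y_i$. Let $\Fin_i,\Unb_i,\Br_i$ be the components of the type of the $i$-th subtree.
Then $\Fin$~consists of the types composed from some bit and some tuple in $\prod_i \Fin_i$.
By the pigeonhole principle, $\Unb$~is obtained in the same way from the tuples where some
component belongs to the corresponding set~$\Unb_i$. A branch consists of the root, a branch of
one subtree, and the empty set in the others. Hence we obtain~$\Br$ from the sets~$\Br_i$ and
from~(a). The sets~$\Br_i$ are not used for the other components, which proves the claim about
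short types.
\end{proof}

\section{Storage Types}\label{Sect: storage}

Instead of recursion schemes we will work with higher-order pushdown automata. We describe their
stacks one level at a time.

\begin{Def}
(a) A \emph{storage type}~$\frakA$ consists of a set~$A$, a finite set of partial functions
$A \to A$ called \emph{operations,} and a boolean algebra of subsets of~$A$ called \emph{tests.}
We assume that the identity is an operation and that tests are given by finite names on which the
boolean operations are computable.

(b) The \emph{iteration}~$\frakA^+$ has the universe~$A^+$, whose elements we call \emph{stacks.}
Its operations are
\begin{align*}
  wa \mapsto wf(a)\,, \qquad
  \push : wa \mapsto waa\,, \qquad
  \pop : wab \mapsto wa\,,
\end{align*}
where $w \in A^*$, $a,b \in A$, and $f$~is an operation of~$\frakA$. Its tests are the subsets
of~$A^+$ recognised by finite automata whose transitions are labelled by tests of~$\frakA$.
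\end{Def}

Since finitely many tests generate a finite boolean algebra, these automata can be determinised
in the usual way. Hence $\frakA^+$~is again a storage type.

\begin{Exam}
Let $\frakS_0$ be a finite set with the identity and the constant functions as operations, and
with all subsets as tests. The elements of $\frakS_k := \frakS_{k-1}^+$ are the \emph{stacks of
order~$k$.} Membership of a given stack in a given test is decidable.
\end{Exam}

\begin{Def}
Let $\frakA$~be a storage type.

(a) A \emph{system}~$\calS$ over~$\frakA$ consists of a finite set~$Q$ of \emph{states} and a
finite ranked alphabet~$\Delta$ of \emph{rules.} A rule of arity~$k$ has a source state~$q$,
a test~$P$, an operation~$f$, and target states $q_0,\dots,q_{k-1}$. We require that $f$~is the
identity unless $k = 1$. The rule is \emph{applicable} to the \emph{configuration}
$\langle q,a\rangle$ if $a \in P$ and $f(a)$ is defined. Its \emph{successor configurations} are
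then the pairs $\langle q_i,f(a)\rangle$.

(b) A \emph{run} from $\langle q,a\rangle$ is a tree over~$\Delta$ whose nodes can be assigned
configurations such that the root gets $\langle q,a\rangle$, the rule at each node is applicable,
and the children get the successor configurations. The system is \emph{deterministic} if exactly
one rule is applicable to each configuration.

(c) An \emph{automaton} $\calA = \langle\calS,\Phi\rangle$ consists of a system and an existential
condition over~$\Delta$ without free variables. A run is \emph{accepting} if it satisfies~$\Phi$.
We denote by $L(\calA,q)$ the set of all~$a$ such that there is an accepting run from
$\langle q,a\rangle$.

(d) The storage type~$\frakA$ is \emph{closed} if every set $L(\calA,q)$ is a test, a name of which
can be computed from $\calA$~and~$q$.
\end{Def}

Our main technical result is the following.

\begin{Thm}\label{Thm: transfer}
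\textup{(a)} The storage type $\frakS_0$ is closed.

\textup{(b)} If $\frakA$~is closed, so is~$\frakA^+$.
\end{Thm}

Part~(a) is proved at the end of Section~\ref{Sect: counters} and part~(b) in
Section~\ref{Sect: transfer}. All constructions are uniform, so there is a single algorithm for
all storage types~$\frakS_k$. Before turning to the proof, let us recall the connection to
recursion schemes.

\begin{Def}
Consider a deterministic system over~$\frakS_k$ in which some unary rules are declared
\emph{silent,} while every other rule has an output letter of the same arity. Take the run from
some configuration, replace every maximal infinite path of silent nodes by a leaf~$\bot$, contract
the remaining silent nodes, and replace each rule by its output letter. A tree obtained in this
way is a \emph{pushdown tree.}
\end{Def}

\begin{Thm}[\cite{KNU02,Caucal02,CarayolWoehrle03}]\label{Thm: hierarchy}
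The tree generated by a safe recursion scheme is a pushdown tree. Every graph in the Caucal
hierarchy is $\MSO$-interpretable in a pushdown tree, with vertices represented by single nodes.
Both statements are effective.
\end{Thm}

\section{Counters}\label{Sect: counters}

In this section we bring automata into a normal form in which the acceptance condition refers only
to the paths of a run. Priorities will serve both for parity conditions and for counting: an odd
priority increments a counter, and every smaller priority resets it.

\begin{Def}
(a) An infinite sequence of \emph{priorities} (natural numbers from a finite set) satisfies the
\emph{parity condition} if its limit inferior is even.

(b) The \emph{cost} of a finite sequence~$u$ of priorities is the largest number of occurrences of
an odd priority~$p$ in a factor of~$u$ that contains no priority less than~$p$.

(c) If $\Lambda$~assigns priorities to the nodes of a graph, the \emph{$\Lambda$-cost} of a finite
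path is the cost of its sequence of priorities.
\end{Def}

Note that $\cost(u),\cost(v) \leq \cost(uv) \leq \cost(u) + \cost(v)$.
We first show that this notion of cost can measure the weight of paths in layered graphs.
The idea of obtaining counters from a deterministic parity automaton is taken from Colcombet and
Fijalkow~\cite{ColcombetFijalkow16}.

\begin{Def}
A \emph{layer} over a finite set~$V$ is a pair $\langle E,M\rangle$ with
$M \subseteq E \subseteq V \times V$. A \emph{trace} in a finite or infinite word
$w = \langle E_0,M_0\rangle\langle E_1,M_1\rangle\dots$ is a sequence $v_i,v_{i+1},\dots$, starting
at an arbitrary position~$i$, whose consecutive elements satisfy
$\langle v_j,v_{j+1}\rangle \in E_j$. Its \emph{weight} is the number of indices~$j$ with
$\langle v_j,v_{j+1}\rangle \in M_j$. For finite~$w$, we denote the maximal weight of a trace
by~$\|w\|$.
\end{Def}

\begin{Lem}\label{Lem: weight and cost}
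Given~$V$, we can construct a deterministic automaton~$\calD$ that reads layers and has priorities
on its transitions such that, for every set~$W$ of finite words, the numbers~$\|w\|$ with
$w \in W$ are bounded if, and only if, the runs of~$\calD$ on~$W$ have bounded cost.
\end{Lem}
\begin{proof}
Let $\calD$~be a deterministic parity automaton for the language of all $\omega$-words without a
trace of infinite weight. The \emph{matrix} of a finite word records, for all $v,v' \in V$, whether
there is a trace from~$v$ to~$v'$ through the entire word, and whether there is one of positive
weight. Matrices form a finite monoid. Fix $n \geq 2$.

Suppose that the run on~$w$ has large cost, witnessed by many positions of an odd priority~$p$.
By Ramsey's Theorem, we find among them positions $i_0 < \dots < i_n$ before which $\calD$~is in
the same state and such that the factors $u_j := w[i_j,i_{j+1})$ all have the same idempotent
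matrix~$e$. The least priority on the loop~$u_0$ is~$p$. Hence $w[0,i_0)u_0^\omega$ is rejected and
has a trace of infinite weight. This trace visits some $v \in V$ at two boundaries between copies
of~$u_0$, with positive weight in between. As $e$~is idempotent, every~$u_j$ therefore has a trace
of positive weight from~$v$ to~$v$. Thus $\|w\| \geq n$.

Conversely, suppose that $w$~has a trace $(v_j)_j$ of large weight. Among the positions
contributing to the weight, Ramsey's Theorem provides $i_0 < \dots < i_n$ with the same
element~$v_{i_j}$ and the same state of~$\calD$, and such that the least priority on~$u_j$ is the
same number~$p$, for all~$j$. Then $w[0,i_0)u_0^\omega$ has a trace of infinite weight.
Hence $p$~is odd and the run has cost at least~$n$.
\end{proof}

\begin{Lem}\label{Lem: U and cost}
For every $\MSO$-formula $\varphi(Y)$, we can compute $\MSO$-formulae that define in every
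tree~$t$ an assignment~$\Lambda$ of priorities to nodes such that $t \models \sfU Y\varphi$ if,
and only if, the finite paths of~$t$ have unbounded $\Lambda$-cost.
\end{Lem}
\begin{proof}
Let $m$~be the quantifier rank of~$\varphi$ and $V$~the set of $0$-types with one free variable.
Call a finite set satisfying~$\varphi$ a \emph{solution.} For a node~$y$ with parent~$x$, let
$E_y$~be the set of all pairs
\begin{align*}
  \bigl\langle\theta_0(t_x,Y_x),\ \theta_0(t_y,Y_y)\bigr\rangle\,,
  \quad\text{where $Y$ is a solution with } Y_y \neq \emptyset\,,
\end{align*}
and let $M_y$~be the set of those pairs that arise from a solution with $|Y_x| > |Y_y| > 0$.
Let $w_y$~be the word of these layers along the path from the root to~$y$. We claim that
$t \models \sfU Y\varphi$ if, and only if, the numbers~$\|w_y\|$ are unbounded.

Given a trace of weight $n > 0$, choose a solution for each of its steps, with $|Y_x| > |Y_y|$
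whenever the step contributes to the weight. Going up the trace, replace the part~$Y_y$ of the
solution for the current step by the corresponding part of the solution constructed so far.
Both parts have the same type. Hence the result is again a solution, and its type at~$x$ is
unchanged. Each step in~$M_y$ adds an element, so we end up with a solution of size at least~$n$.

Conversely, let $Y$~be a solution with at least $(k+1)^n$ elements, where $k \geq 1$ bounds the
arities. Starting at the root, move from~$x$ to a child~$y$ with $|Y_y|$ maximal, as long as
$|Y_x| \geq 2$. This process stops at a node with $|Y_x| = 1$, and $|Y_x| \leq (k+1)|Y_y|$ holds in
each step. Hence the size drops at least~$n$ times, and the types of~$Y$ along the path form a
trace of weight at least~$n$.

The layers $\langle E_y,M_y\rangle$ are $\MSO$-definable. We can thus take for $\Lambda(y)$ the
last priority in the run on~$w_y$ of the automaton from Lemma~\ref{Lem: weight and cost}, and
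$0$~if $y$~is the root.
\end{proof}

\begin{Def}
An automaton is \emph{normal} if there are functions
$\Omega,\Lambda,\Upsilon_1,\dots,\Upsilon_\ell$ assigning priorities to its rules such that its
condition states that
\begin{itemize}
\item every branch satisfies the parity condition for~$\Omega$,
\item the finite paths have bounded $\Lambda$-cost, and
\item for each~$j$, the finite paths have unbounded $\Upsilon_j$-cost.
\end{itemize}
\end{Def}

\begin{Prop}\label{Prop: normal form}
Every set $L(\calA,q)$ is effectively a finite union of sets $L(\calA',q')$ where $\calA'$~is a
normal automaton over the same storage type.
\end{Prop}
\begin{proof}
Using the disjunctive normal form and the equivalence
$\neg\sfU Y\varphi \land \neg\sfU Y\varphi' \equiv \neg\sfU Y(\varphi \lor \varphi')$,
we may assume that the condition of~$\calA$ is
\begin{align*}
  \exists\bar X\bigl[\psi \land \neg\sfU Y\varphi_0 \land
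                     \sfU Y\varphi_1 \land\dots\land \sfU Y\varphi_\ell\bigr]\,,
  \quad\text{with } \psi,\varphi_j \in \MSO\,.
\end{align*}
We regard~$\bar X$ as part of the labelling. Let $\Lambda,\Upsilon_1,\dots,\Upsilon_\ell$ be the
assignments that Lemma~\ref{Lem: U and cost} provides for $\varphi_0,\dots,\varphi_\ell$.
By Rabin's Theorem, there is a non-deterministic parity automaton that reads a tree labelled by
rules, by~$\bar X$, and by tuples of priorities, and that checks that $\psi$~holds and that the
priorities are the correct ones. Let $\calA'$~be the product of this automaton with the system
of~$\calA$. A rule of~$\calA'$ consists of a rule of~$\calA$ and a matching transition, and the
latter determines all priorities.
\end{proof}

For finite storage, the remaining problem is a special case of the following result.

\begin{Thm}[Boja\'nczyk~\cite{Bojanczyk14}]\label{Thm: satisfiability}
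It is decidable whether a basic $\WMSOUP$-sentence holds in some labelling of the infinite binary
tree.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Thm: transfer}\,(a)]
By Proposition~\ref{Prop: normal form}, it is enough to decide whether a normal automaton has an
accepting run from a given configuration. There are only finitely many configurations, so we can
include them in the labelling. We encode runs in the binary tree: if a node is placed at~$u$, its
$i$-th child is placed at $u1^i0$. Being the encoding of a run is a first-order property,
the parity condition can be stated with one branch quantifier, and each cost requirement with one
quantifier~$\sfU$. Hence we can apply Theorem~\ref{Thm: satisfiability}.
\end{proof}

\section{Derivations}\label{Sect: derivations}

Throughout this section we fix a normal automaton~$\calA$ over~$\frakA^+$ with states~$Q$,
rules~$\Delta$, and priority functions $\Omega,\Lambda,\Upsilon_1,\dots,\Upsilon_\ell$.
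A rule is \emph{plain} if its operation is neither $\push$ nor~$\pop$.
Our aim is to rearrange runs so that the computation following a $\pop$ is attached to the
matching~$\push$. Such a tree can be generated while storing only the topmost letter of the stack.
We have to get by with a bounded number of continuations per~$\push$, and the following example
shows that this needs an additional device.

\begin{Exam}
Consider a system that performs a $\push$ and then runs forever, spawning in each step a side
computation. A side computation performs a~$\pop$, repeats a rule with $\Omega = \Upsilon_1 = 1$
some number of times, and stops. All other priorities are~$0$. There is an accepting run, since
the $i$-th side computation can choose $i$~repetitions. But no accepting run uses only finitely
many different side computations.
\end{Exam}

We will therefore allow a continuation to come with a list of alternatives.

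\begin{Def}
Let $K < \omega$. We consider trees over the following letters.
\begin{itemize}
\item \emph{Plain rules,} with their arity.
\item \emph{Calls} $\langle r,e\rangle$, where $r$~is a $\push$-rule or the special symbol~$\load$,
  and $e = \langle e_1,\dots,e_k\rangle \in Q^k$ with $k \leq K$. The arity is $1+k$. Child~$0$ is
  the \emph{body} and child $i \geq 1$ the $i$-th \emph{continuation.}
\item \emph{Returns} $\langle r,i\rangle$ of arity~$0$, where $r$~is a $\pop$-rule and
  $1 \leq i \leq K$.
\item \emph{Choices} $\langle{\lor},I\rangle$ of arity~$2$, where $I \subseteq \{1,\dots,\ell\}$
  is a set of \emph{marks.}
\end{itemize}
The \emph{caller} of a node~$z$ is the $\preceq$-greatest call node~$c$ with $c0 \preceq z$, if
there is one.

Such a tree is a \emph{$K$-derivation} for $\langle q,a_1\dots a_n\rangle$ if the symbol $\load$
occurs precisely at the nodes~$0^i$ with $i < n-1$, and if we can assign a stack to every node, and
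a state to every node without~$\load$, such that the following holds.
\begin{itemize}
\item The node~$0^i$ has the stack $a_1\dots a_{i+1}$, for $i < n$, and $0^{n-1}$ has the state~$q$.
\item Every rule occurring at a node is applicable to its configuration.
\item The children of a plain node, and the body of a call with a $\push$-rule, have the successor
  configurations.
\item The $i$-th continuation of a call $\langle r,e\rangle$ with stack~$w$ has the configuration
  $\langle e_i,w\rangle$.
\item A return $\langle r,i\rangle$ has a caller $\langle r',e\rangle$ such that $e_i$~exists and
  is the target state of~$r$.
\item Both children of a choice have the same configuration as their parent.
\end{itemize}
\end{Def}

By induction on the depth, a node has a caller if, and only if, its stack has length greater
than~$1$, and the stack of the caller is obtained by removing the last letter. Consequently, the
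successor configuration of a return $\langle r,i\rangle$ is the configuration of the $i$-th
continuation of its caller.

\begin{Def}
Let $D$~be a $K$-derivation.

(a) The \emph{flow graph} of~$D$ has edges from every plain node and every choice to all of its
children, from every call to its body, and from every return $\langle r,i\rangle$ to the $i$-th
continuation of its caller. We call its paths \emph{flows.} A flow is \emph{default} if it never
leads from a choice to its child~$1$.

(b) A node containing a rule inherits its priorities. Choices and $\load$-nodes get, for each
priority function, an even priority that is larger than all others.

(c) $D$~is \emph{accepting} if it satisfies the following requirements.
\begin{itemize}
\item[(D1)] Child~$0$ of a choice is not a choice.
\item[(D2)] Every infinite flow from the root satisfies the parity condition for~$\Omega$.
\item[(D3)] The finite flows from the root have bounded $\Lambda$-cost.
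\item[(D4)] For every $1 \leq j \leq \ell$, one of the following holds.
  \begin{itemize}
  \item[(i)] The finite default flows from the root have unbounded $\Upsilon_j$-cost.
  \item[(ii)] Exactly one choice~$z_j$ has the mark~$j$, infinitely many default flows lead from
    the root to~$z_j$, and the finite flows starting at~$z_j$ have unbounded $\Upsilon_j$-cost.
  \end{itemize}
\end{itemize}
\end{Def}

\begin{Lem}\label{Lem: acceptance is a condition}
We can compute a condition that holds in a $K$-derivation if, and only if, it is accepting.
\end{Lem}
\begin{proof}
The flow graph is $\MSO$-definable, and each of its edges strictly increases the lexicographic
order of the nodes. Hence the graph is acyclic, and a flow is determined by its set of nodes.
We can therefore quantify over flows in~$\MSO$. This takes care of (D1)~and~(D2).
Each cost requirement needs one quantifier $\sfU Y$, where $Y$~is a set of nodes of some odd
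priority~$p$ in a segment of a flow without smaller priorities. Finally, since the graph is
acyclic, there are infinitely many default flows from the root to~$z_j$ if, and only if,
infinitely many nodes lie on such flows.
\end{proof}

The next two propositions show that accepting derivations can replace accepting runs.
We start with the easier direction.

\begin{Prop}\label{Prop: derivation to run}
If a configuration has an accepting $K$-derivation, there is an accepting run from it.
\end{Prop}
\begin{proof}
Let $T$~be the tree of all finite default flows from the root, ordered by the prefix relation.
It is finitely branching. For each~$j$, choose a sequence $(u^j_i)_{i<\omega}$ of distinct elements
of~$T$ as follows. If (i)~holds, we take flows whose $\Upsilon_j$-costs tend to infinity.
Otherwise we call~$j$ \emph{special} and take flows ending in~$z_j$.
Passing to subsequences, we may assume that $(u^j_i)_i$ converges to a branch~$\beta_j$ of~$T$, in
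the sense that every element of~$\beta_j$ is a prefix of almost all~$u^j_i$.
For special~$j$, the flows~$u^j_i$ are pairwise incomparable since the flow graph is acyclic.
After deleting at most~$\ell$ of them, none lies on any of the branches
$\beta_1,\dots,\beta_\ell$.

We now select elements of these sequences one at a time, using each sequence infinitely often, so
that no selected element of a special sequence is a prefix of another selected element.
This is possible since, at each stage, almost all~$u^j_i$ are longer than the finitely many
elements selected so far and extend none of those that lie off~$\beta_j$.

Let $u$~be the $k$-th selected element of a special sequence~$j$. Fix a finite flow starting
at~$z_j$ with $\Upsilon_j$-cost at least~$k$. We modify the subtree of~$T$ at~$u$ by resolving the
choices along this flow as the flow does, and all other choices by child~$0$.
These modifications concern disjoint subtrees, and they remove no selected element.
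In the resulting tree~$T'$ of flows, every choice has exactly one successor, and every other node
has all the successors it has in the flow graph. Each branch of~$T'$ uses child~$1$ of a choice
only finitely often. By~(D1), it therefore contains infinitely many nodes that are not choices.

Contracting the choices and $\load$-nodes of~$T'$ thus yields a run from the given configuration.
The contraction changes neither costs nor limits inferior. The run satisfies the parity condition
by~(D2), its $\Lambda$-cost is bounded by~(D3), and each $\Upsilon_j$-cost is unbounded by
construction.
\end{proof}

\begin{Prop}\label{Prop: run to derivation}
We can compute a number~$K$ such that every configuration with an accepting run has an accepting
$K$-derivation.
\end{Prop}
\begin{proof}
For $J \subseteq \{1,\dots,\ell\}$, let $\calC_J$~be a non-deterministic parity tree automaton,
with priorities on its states, that reads trees over $\Delta \cup \{\load\}$ (where $\load$ is
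unary) with an additional labelling by $0,\dots,\ell$, and that accepts if every $j \in J$ occurs
infinitely often. Let $s$~bound the number of states of these automata and set
\begin{align*}
  K := 2\ell + (\ell+1)\cdot|Q|\cdot(|\Delta|+1)\cdot s^2.
\end{align*}

Take an accepting run from $\langle q,a_1\dots a_n\rangle$, and put on top of it a chain of
$\load$-nodes with the stacks $a_1,\ a_1a_2,\ \dots,\ a_1\dots a_{n-1}$. We call the resulting
tree~$R$. It still satisfies the three requirements of a normal automaton.
Let $h(x)$ be the length of the stack at~$x$. The \emph{scope} of~$x$ is
\begin{align*}
  S(x) := \{\, y \succeq x \mid h(z) \geq h(x) \text{ for all } x \preceq z \preceq y \,\}\,.
\end{align*}
The scope of the root is all of~$R$. A \emph{call} of~$R$ is a node labelled by $\load$ or by a
$\push$-rule. The \emph{exits} of a call~$c$ are the minimal nodes $y \succ c$ with $h(y) = h(c)$.
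They are pairwise incomparable, they have the same stack as~$c$, and $S(c)$ is the disjoint union
of~$\{c\}$, of $S(c0)$, and of the scopes of the exits. The child of a $\pop$-node is an exit of a
unique call. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $y \in S(x) \setminus \{x\}$ is an exit of~$c$, then $x \preceq c$.
\end{itemize}
Indeed, $c \prec x \prec y$ would imply $h(x) > h(c) = h(y)$.

Let $N$~bound the $\Lambda$-cost of the paths in~$R$. For an odd priority~$p$ of~$\Lambda$, let
$\nu_p(x)$ be the number of proper ancestors of~$x$ of priority~$p$ that come after all proper
ancestors of smaller priority. Then $\nu_p(x) \leq N$. We compare the tuples
$\nu(x) := (\nu_p(x))_p$ lexicographically, where smaller indices~$p$ are more significant.

\smallskip\noindent\emph{Step 1: protecting the witnesses.}
Let $\val_j(x) \leq \infty$ be the supremum of the $\Upsilon_j$-costs of the finite paths in $S(x)$
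that start at~$x$. We call~$j$ \emph{scattered} if some call~$c_j$ has distinct exits
$y^j_0,y^j_1,\dots$ with $\val_j(y^j_i) \geq i$. Let $J$~be the set of scattered indices.
For each~$j$, we will declare at most two exits of every call to be \emph{protected.}

Suppose first that $j \in J$. For each~$i$, fix a path in $S(y^j_i)$ that starts at~$y^j_i$ and has
$\Upsilon_j$-cost at least~$i$. We protect all exits on these paths, other than their first nodes.
By~$(*)$, such an exit belongs to a call in $S(y^j_i)$. Since these scopes are disjoint, we protect
at most one exit per call.

Now suppose that $j \notin J$. We claim that, whenever $\val_j(x) = \infty$, there is some
$x' \in S(x) \setminus \{x\}$ with $\val_j(x') = \infty$. Clearly, $x$~is not a $\pop$-node.
If $x$~is plain, one of its children will do. If $x$~is a call, subadditivity of the cost gives
\begin{align*}
  \val_j(x) \leq 1 + \val_j(x0) + \sup\,\{\, \val_j(y) \mid y \text{ an exit of } x \,\}\,.
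\end{align*}
As $j$~is not scattered, the supremum can be infinite only if one of its terms is. This proves the
claim. Starting at the root, we obtain nodes $x_0 \prec x_1 \prec \cdots$ on some branch~$\beta$
with $\val_j(x_i) = \infty$. Passing to a subsequence, we find nodes $x'_i \in S(x_i)$ such that
the path from~$x_i$ to~$x'_i$ has $\Upsilon_j$-cost at least~$i$ and $|x'_i| < |x_{i+1}|$.
We protect all exits~$y$ with $y \preceq x'_i$, for some~$i$. Let $y \preceq x'_i$ be an exit
of~$c$. Then either $y$~lies on~$\beta$, or $y \in S(x_i) \setminus \{x_i\}$.
In the latter case $(*)$~implies $|x_i| \leq |c| < |x'_i|$, so $c$~determines~$i$ and hence~$y$.
Thus we protect at most two exits per call.

Altogether, every call has at most $2\ell$ protected exits. For $j \in J$, we can therefore choose
an infinite set $Z_j \subseteq \{y^j_0,y^j_1,\dots\}$ of unprotected exits~$y$ that all have the
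same state, the same tuple~$\nu(y)$, and the same least $\Omega$-priority on $[c_j,y)$.
Shrinking these sets, we may assume that they are pairwise disjoint.

\smallskip\noindent\emph{Step 2: the derivation.}
Label the nodes in~$Z_j$ by~$j$ and all other nodes by~$0$, and fix an accepting run~$\rho$
of~$\calC_J$ on~$R$. We partition the exits of each call~$c$ into \emph{classes.} Every protected
exit forms a class of its own. Two unprotected exits~$y$ are in the same class if they agree on
\begin{itemize}
\item the label in $\{0,\dots,\ell\}$, the state in~$Q$, and the state~$\rho(y)$, and
\item the least priority on $[c,y)$, both for~$\Omega$ and for~$\rho$.
\end{itemize}
There are at most~$K$ classes, and we fix an enumeration of them. In each class we choose a
\emph{representative}~$y$ with $\nu(y)$ maximal.

For every node~$x$ of~$R$, with label~$r$ say, we define a tree $D(x)$ by the following equations.
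\begin{itemize}
\item If $r$~is plain, $D(x)$ has the root~$r$ and the immediate subtrees $D(xi)$.
\item If $r$~is a $\pop$-rule, $D(x)$ is the leaf $\langle r,i\rangle$, where $x0$ belongs to the
  $i$-th class of its call.
\item If $x$~is a call with classes $C_1,\dots,C_k$ whose states are $e_1,\dots,e_k$, then $D(x)$
  has the root $\langle r,e\rangle$, the body $D(x0)$, and the continuations
  $D(C_1),\dots,D(C_k)$.
\end{itemize}
Here, for a class~$C$ with representative~$y$, we set $D(C) := D(y)$ if $C$~is disjoint from all
sets~$Z_j$. If $C \subseteq Z_j = \{y_0,y_1,\dots\}$, we use the infinite \emph{list}
\begin{align*}
  D(C) := D(y) \lor \bigl(D(y_0) \lor (D(y_1) \lor \cdots)\bigr)\,,
\end{align*}
whose choices have no marks for the moment. Let $D$~be the tree associated with the root of~$R$.
We call~$x$ the \emph{origin} of the root of each copy of $D(x)$ in~$D$.

By induction on the depth, the caller of a node with origin~$x$ has as its origin the last ancestor
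of~$x$ with a shorter stack. If $x$~is a $\pop$-node, this is the call of which $x0$ is an exit.
Hence $D$~is a $K$-derivation for $\langle q,a_1\dots a_n\rangle$, where each node has the state
and stack of its origin, and each choice those of the members of its list.

Omitting the choices from a flow and passing to origins, we obtain a sequence of nodes of~$R$,
which we call a \emph{walk.} In a walk, a node~$x$ that is not a $\pop$-node is followed by one of
its children. A $\pop$-node is followed by the representative of the class of~$x0$ or, if
$x0 \in Z_j$ and the flow is not default, possibly by another element of~$Z_j$.

\smallskip\noindent\emph{Step 3: the requirements \textup{(D1)--(D3)}.}
(D1)~holds by construction.

For~(D3), fix an odd priority~$p$ and let $\nu_{\leq p}$ be the restriction of~$\nu$ to the indices
up to~$p$. If $x'$~is a child of~$x$ and $\Lambda(x) \geq p$, then
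$\nu_{\leq p}(x') \geq \nu_{\leq p}(x)$, and the inequality is strict if $\Lambda(x) = p$.
When a walk replaces an exit by another one, $\nu$~does not decrease, and so neither
does~$\nu_{\leq p}$. Consequently, a segment of a walk without priorities less than~$p$ contains at
most $(N+1)^d$ nodes of priority~$p$, where $d$~is the length of the tuples~$\nu(x)$.

For~(D2) we need the following claim.
\begin{itemize}
\item[$(**)$] Let $x_0,\dots,x_k$ be a walk with $k > 0$ and $h(x_i) \geq h(x_0)$ for all~$i$.
  Then $x_k \in S(x_0) \setminus \{x_0\}$, and the sequences $x_0,\dots,x_{k-1}$ and $[x_0,x_k)$
  have the same least $\Omega$-priority.
\end{itemize}
We use induction on~$k$. If $x_{k-1}$ is not a $\pop$-node, then $x_k$~is one of its children and
the claim follows from the inductive hypothesis. Otherwise, let $i < k$ be maximal with
$h(x_i) \leq h(x_k)$. Then $x_i$~is a call with $h(x_i) = h(x_k)$ and $x_{i+1} = x_i0$.
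We apply the inductive hypothesis to $x_{i+1},\dots,x_{k-1}$ (unless this is a single node).
It follows that the child~$y$ of~$x_{k-1}$ is an exit of~$x_i$ and that $x_i,\dots,x_{k-1}$ and
$[x_i,y)$ have the same least priority. By the choice of the classes and of the sets~$Z_j$, the
node~$x_k$ is also an exit of~$x_i$, and $[x_i,x_k)$ has the same least priority as well.
If $i > 0$, we conclude by applying the inductive hypothesis to $x_0,\dots,x_i$.

An infinite flow that eventually consists of choices satisfies the parity condition.
Any other infinite flow yields an infinite walk $(x_i)_i$. There are infinitely many indices~$i$
such that $h(x_k) \geq h(x_i)$ for all $k \geq i$. By~$(**)$, the corresponding nodes form a
strictly increasing chain in~$R$, and between two consecutive ones the walk has the same least
priority as the branch through this chain. This branch satisfies the parity condition.
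Hence so does the flow.

\smallskip\noindent\emph{Step 4: the requirement \textup{(D4)}.}
A protected exit is its own representative. For $j \notin J$, the path from the root to~$x'_i$
chosen in Step~1 is therefore the walk of a default flow. Hence (i)~holds.

Let $j \in J$. The walks of the default flows from the root form a tree. We label each walk by the
labels and the $\rho$-state of its last node. Since the exits in one class have the same
$\rho$-state, we obtain a run of~$\calC_J$. For default flows, the proof of~$(**)$ also works for
the priorities of~$\rho$. Hence this run is accepting, and infinitely many default flows lead from
the root to a node with origin in~$Z_j$.

These flows stay in the part~$D_0$ of~$D$ that remains after removing the subtree at child~$1$ of
every choice. All origins in $D(x)$ belong to $S(x)$, and in~$D_0$ the immediate subtrees of a node
come from disjoint scopes. Hence $D_0$~has at most one node with origin~$c_j$.
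Each of the above flows therefore passes, just before its last node, through the first choice of
one of the at most~$K$ lists attached to this node. One of these choices is thus reached by
infinitely many default flows. We call it~$z_j$ and give it the mark~$j$.
For every $y^j_i \in Z_j$, there is a flow from~$z_j$ to a node with origin~$y^j_i$. It can be
continued along the path fixed in Step~1, because all later exits on that path are protected.
Its $\Upsilon_j$-cost is then at least~$i$. Since $Z_j$~is infinite, (ii)~holds.
\end{proof}

\section{The Transfer Theorem}\label{Sect: transfer}

It remains to observe that, apart from their $\load$-nodes, derivations are runs of a system
over~$\frakA$.

\begin{proof}[Proof of Theorem~\ref{Thm: transfer}\,(b)]
By Proposition~\ref{Prop: normal form}, it is sufficient to consider a normal automaton~$\calA$
over~$\frakA^+$. Let $K$~be the number from Proposition~\ref{Prop: run to derivation} and
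$\Psi$~the condition from Lemma~\ref{Lem: acceptance is a condition}. By Propositions
\ref{Prop: derivation to run}~and~\ref{Prop: run to derivation}, a stack~$w$ belongs to
$L(\calA,q)$ if, and only if, $\langle q,w\rangle$ has a $K$-derivation satisfying~$\Psi$.

Fix a deterministic finite automaton, with initial state~$s_0$ and transition function~$\delta$,
that recognises every test~$P$ used by~$\calA$ with a suitable set~$F_P$ of final states. The sets
\begin{align*}
  P_{s,s'} := \{\, a \in A \mid \delta(s,a) = s' \,\}
\end{align*}
are tests of~$\frakA$. We construct a system~$\calS'$ over~$\frakA$ with states
$\langle p,s,e\rangle$. A node of a derivation with configuration $\langle p,wa\rangle$ corresponds
to the configuration of~$\calS'$ with state $\langle p,\delta(s_0,w),e\rangle$ and storage~$a$,
where $e$~is the tuple of its caller, or the empty tuple if it has none.

In the state $\langle p,s,e\rangle$ the system has, for every~$s'$, the following rules with
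test~$P_{s,s'}$. In this list, $r$~ranges over the rules of~$\calA$ with source~$p$ whose test~$P$
satisfies $s' \in F_P$, and $p_0,p_1,\dots$ are the target states of~$r$.
\begin{itemize}
\item For a plain rule~$r$, a rule with the corresponding operation of~$\frakA$ and the targets
  $\langle p_i,s,e\rangle$.
\item For a call $\langle r,e'\rangle$, a rule with the target $\langle p_0,s',e'\rangle$ for the
  body and the targets $\langle e'_i,s,e\rangle$ for the continuations.
\item For a return $\langle r,i\rangle$ with $e_i = p_0$, a rule of arity~$0$.
\item For a choice $\langle{\lor},I\rangle$, a rule both of whose targets are
  $\langle p,s,e\rangle$.
\end{itemize}
The last three kinds use the identity as their operation. We identify a run of~$\calS'$ with the
tree of its derivation letters.

Comparing this list with the definition of a derivation, we see that the $K$-derivations for
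$\langle q,a_1\dots a_n\rangle$ are precisely the following trees. Set
$s_i := \delta(s_0,a_1\dots a_i)$ and let $e^0$~be the empty tuple. For $1 \leq i < n$, the
node~$0^{i-1}$ has a label $\langle\load,e^i\rangle$, and its $k$-th continuation is a run
of~$\calS'$ from the state $\langle e^i_k,s_{i-1},e^{i-1}\rangle$ with storage~$a_i$.
The subtree at~$0^{n-1}$ is a run from the state $\langle q,s_{n-1},e^{n-1}\rangle$ with
storage~$a_n$.

We use short types for a rank~$m$ that is large enough for~$\Psi$. Let $T(p,s,e,\tau)$ be the set
of all $a \in A$ such that $\calS'$~has a run of short type~$\tau$ from the state
$\langle p,s,e\rangle$ with storage~$a$. Since $\frakA$~is closed, this is a test that we can
compute. We can now recognise $L(\calA,q)$ by a non-deterministic finite automaton that guesses the
short types of the subtrees at the nodes~$0^i$. It has states $\langle s,e,\tau\rangle$ and one
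additional state, which is the only final one.
\begin{itemize}
\item The initial states are the triples $\langle s_0,e^0,\tau\rangle$ where $\tau$~implies~$\Psi$.
\item From $\langle s,e,\tau\rangle$ there is a transition to the final state with the label
  $T(q,s,e,\tau)$.
\item From $\langle s,e,\tau\rangle$ there is a transition to $\langle s',e',\tau'\rangle$ with the
  label
  \begin{align*}
    P_{s,s'} \cap T(e'_1,s,e,\sigma_1) \cap\dots\cap T(e'_k,s,e,\sigma_k)\,,
  \end{align*}
  whenever Lemma~\ref{Lem: composition}\,(b) yields~$\tau$ for the letter $\langle\load,e'\rangle$
  and the short types $\tau',\sigma_1,\dots,\sigma_k$.
\end{itemize}
By the above description of the derivations, this automaton accepts~$w$ if, and only if,
$\langle q,w\rangle$ has a $K$-derivation satisfying~$\Psi$. Hence $L(\calA,q)$ is a test
of~$\frakA^+$.
\end{proof}

As a first consequence we obtain the result about~$\MSOU$ announced in the introduction.

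\begin{Cor}\label{Cor: existential conditions}
Given a graph in the Caucal hierarchy and an existential condition without free variables, one can
decide whether the graph satisfies the condition.
\end{Cor}
\begin{proof}
A pushdown tree is $\MSO$-interpretable in the run it comes from, where we represent a leaf~$\bot$
by the first node of its silent path. By Theorem~\ref{Thm: hierarchy}, the given graph is therefore
interpretable in a run of a deterministic system over some~$\frakS_k$. Since vertices are
represented by single nodes, the interpretation translates existential conditions into existential
conditions. By Theorem~\ref{Thm: transfer}, the storage type~$\frakS_k$ is closed.
So we only have to check whether the initial stack belongs to a certain test.
\end{proof}

\section{Path Quantifiers}\label{Sect: paths}

To evaluate arbitrary $\WMSOUP$-formulae we will compute the $n$-types of all subtrees by induction
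on~$n$. The difficulty is that, below a branch quantifier, a formula can make infinitely many
boundedness statements about the chosen branch, one for each of its nodes, whereas a condition
makes only finitely many. We reduce their number by a merging argument similar to the one
behind the deterministic automata for $\WMSOU$ in~\cite{Bojanczyk11}.

\begin{Def}
(a) We denote by $t^{(n)}$ the tree obtained from~$t$ by adding the type $\theta_n(t_x)$ to the
label of each node~$x$.

(b) The \emph{$n$-profile} of a branch~$\pi$ of~$t$ is the function mapping each node $x \in \pi$
to $\theta_n(t_x,\pi_x)$. We encode it by a tuple of sets.
\end{Def}

\begin{Lem}\label{Lem: finite sets}
For every $n$-type~$\tau$, the statement `$Y$~is a finite subset of~$t_x$ with
$\theta_n(t_x,\pi_x,Y) = \tau$' can be expressed in~$t^{(n)}$ by an $\MSO$-formula with parameters
$x$,~$Y$,~$\pi$, and the $n$-profile of~$\pi$. The same holds with $\pi$~and its profile omitted.
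\end{Lem}
\begin{proof}
Consider the function $y \mapsto \theta_n(t_y,\pi_y,Y_y)$. If $Y_y = \emptyset$,
Lemma~\ref{Lem: composition}\,(a) provides its value, from the profile if $y \in \pi$ and from the
label of~$y$ otherwise. At the finitely many remaining nodes, the value is determined by
Lemma~\ref{Lem: composition}\,(b). An $\MSO$-formula can guess this function and verify it.
\end{proof}

\begin{Prop}\label{Prop: profiles}
For every~$n$, we can compute an existential condition $\Pi_n(\pi,\bar Z)$ such that, for all
trees~$t$,
\begin{align*}
  t^{(n)} \models \Pi_n(\pi,\bar Z)
  \quad\text{iff}\quad
  \pi \text{ is a branch of $t$ with $n$-profile } \bar Z\,.
\end{align*}
\end{Prop}
\begin{proof}
The $0$-profile is $\MSO$-definable. For the inductive step we work in~$t^{(n+1)}$, whose labels
include those of~$t^{(n)}$. Existential conditions are closed under conjunction, disjunction, and
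existential quantification. Using~$\Pi_n$, we may therefore assume that the $n$-profile of~$\pi$ is
given. It provides the first component of $\theta_{n+1}(t_x,\pi_x)$, for $x \in \pi$, and we have
to define the other three.

The component~$\Fin$ is $\MSO$-definable by Lemma~\ref{Lem: finite sets}.

For~$\Br$, consider a branch~$\pi'$ of~$t_x$. If $\pi' = \pi_x$, we obtain
$\theta_n(t_x,\pi_x,\pi')$ from the profile by Lemma~\ref{Lem: composition}\,(a).
Otherwise, let $y$~be the first node of~$\pi'$ outside of~$\pi$. The possible values of
$\theta_n(t_y,\emptyset,\pi'_y)$ can be read off the label of~$y$. From such a value we obtain the
type at~$x$ by applying Lemma~\ref{Lem: composition}\,(b) along the finite path from~$y$ up to~$x$.
The other subtrees attached to this path do not meet~$\pi'$, so their types are known.
Hence $\Br$~is $\MSO$-definable as well.

It remains to consider~$\Unb$. For $x \in \pi$ and a set~$\Theta$ of $n$-types, let $u(x,\Theta)$
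be the statement that there are arbitrarily large finite sets~$Y$ with
$\theta_n(t_x,\pi_x,Y) \in \Theta$. By Lemma~\ref{Lem: finite sets}, this is a condition with
parameter~$x$. Let $x'$~be the child of~$x$ on~$\pi$. The proof of
Lemma~\ref{Lem: composition}\,(b) shows that
\begin{align*}
  u(x,\Theta) \quad\text{iff}\quad b(x,\Theta) \ \text{ or }\ u(x',d_x(\Theta))\,,
\end{align*}
where $b$~and~$d_x$ are defined as follows.
\begin{itemize}
\item $b(x,\Theta)$ holds if a type in~$\Theta$ can be composed from types that are realised by
  finite sets at the children of~$x$, where the type at some child other than~$x'$ is realised by
  arbitrarily large ones.
\item $d_x(\Theta)$ is the set of all types at~$x'$ that can be composed to a type in~$\Theta$ with
  types realised by finite sets at the other children.
\end{itemize}
In both cases the bit for~$x$ itself is arbitrary. Both $b$~and~$d_x$ are $\MSO$-definable, since
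for the children outside of~$\pi$ all the information needed is contained in their labels.

A \emph{thread} is a sequence $\langle x_i,\Theta_i\rangle_{i<\omega}$ where $x_0,x_1,\dots$ is a
final segment of~$\pi$ and $\Theta_{i+1} = d_{x_i}(\Theta_i)$. It is $\MSO$-definable from its
first element. We call a thread \emph{quiet} if $b$~fails for all of its elements, and we call two
threads \emph{equivalent} if they have a common element, and hence a common final segment.
By the above equivalence, $u$~holds at the first element of every thread that is not quiet, and it
is constant on each quiet thread. In particular, it has the same value on equivalent quiet threads.

Finitely many pairwise inequivalent threads have distinct sets~$\Theta$ at every sufficiently deep
node of~$\pi$. Therefore the number of equivalence classes is at most the number~$M$ of sets of
formally possible types. We existentially quantify at most~$M$ pairs $\langle x,\Theta\rangle$ and
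state in~$\MSO$ that their threads are quiet and that every quiet thread is equivalent to one of
them. By a finite disjunction we guess the value of~$u$ at each of these pairs, and we verify the
guess by the condition $u(x,\Theta)$ or by its negation. Given these data, $u$~is $\MSO$-definable
at all pairs. So is~$\Unb$, which consists of the types~$\tau$ with $u(x,\{\tau\})$.
\end{proof}

We can now prove a global version of Theorem~\ref{Thm: main} that holds over every closed storage
type.

\begin{Thm}\label{Thm: global}
Let $\calS$~be a deterministic system over a closed storage type, and let $t(q,a)$ be its run from
$\langle q,a\rangle$. For every $\WMSOUP$-sentence~$\varphi$ and every state~$q$, the set
$\{\, a \mid t(q,a) \models \varphi \,\}$ is a test, which can be computed.
\end{Thm}
\begin{proof}
Choose~$m$ large enough for the $\MSO$-subformulae of~$\varphi$. It is sufficient to show by
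induction on~$n$ that the sets
\begin{align*}
  T_n(q,\theta) := \{\, a \mid \theta_n(t(q,a)) = \theta \,\}
\end{align*}
are computable tests. For $n = 0$, this holds since $0$-types are $\MSO$-definable.

For the inductive step, replace each rule of~$\calS$, with source~$q$ and test~$P$ say, by one copy
for every $n$-type~$\theta$, which has the test $P \cap T_n(q,\theta)$. The resulting system is
deterministic and its run from $\langle q,a\rangle$ is $t(q,a)^{(n)}$.
The $(n+1)$-type of a tree~$t$ is determined by its $n$-type and by the statements
$\tau \in \Fin$, $\tau \in \Unb$, and $\tau \in \Br$. Each of these is an existential condition
on~$t^{(n)}$. For the first two, this follows from Lemma~\ref{Lem: finite sets}. The third one says
that there are $\pi$~and~$\bar Z$ satisfying~$\Pi_n$ such that $\bar Z$~assigns~$\tau$ to the root.
As the storage type is closed, each of these statements defines a computable test, and
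$T_{n+1}(q,\theta)$ is a boolean combination of such tests and of a set $T_n(q,\theta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
By Theorem~\ref{Thm: hierarchy}, the given tree is the pushdown tree of a run of a deterministic
system over some~$\frakS_k$. We interpret it in this run as in the proof of
Corollary~\ref{Cor: existential conditions}. Its branches correspond to those branches of the run
that contain infinitely many non-silent nodes. Hence the given sentence translates into a
$\WMSOUP$-sentence about the run. By Theorems \ref{Thm: transfer}~and~\ref{Thm: global}, we can
compute the test defined by this sentence and check whether it contains the initial stack.
\end{proof}

Theorem~\ref{Thm: satisfiability} allows a prefix of unrestricted existential set quantifiers in
front of a $\WMSOUP$-formula. In the Caucal hierarchy we have obtained this only for conditions.

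\begin{Open}
Given a pushdown tree~$t$ and a $\WMSOUP$-formula $\varphi(\bar X)$, is it decidable whether
$t \models \varphi(\bar X)$ holds for some tuple~$\bar X$ of arbitrary sets?
\end{Open}

\end{document}
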